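# Absolute magnetometry beyond the inhomogeneous dephasing limit with exchange-narrowed quantum beats in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a quantum-beats magnetometer for nitrogen-vacancy ensembles that is immune to temperature and axial strain and also suppresses static magnetic inhomogeneity. Far-detuned centers are parked in a third spin level, and the dipolar interaction locks the others to their mean frequency. Consider a planar ensemble of $N$ centers with coupling $J$ and linewidth $\Gamma$, where the line may be Lorentzian. We prove that the signal slope after a time $\tau$ is at least a constant times $\min\{\tau,\sqrt{J\tau}/\Gamma,\sqrt N/\Gamma\}$. Every protocol with independent centers saturates at order $1/\Gamma$, and no protocol exceeds order $\sqrt N/\Gamma$. For sufficiently weak readout and large $N$, the photon-shot-noise limited sensitivity improves on all independent-center protocols by a factor of order $\sqrt{J(t_d+1/\Gamma)}$, where $t_d$ is the dead time. The results are analytical and assume ideal pulses and initialization.

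---

Ensembles of nitrogen-vacancy (NV) centers in diamond are widely used to measure slowly varying magnetic fields [1]. Fang *et al.* [2] showed that the quantum beat between the $m_s=\pm1$ levels rejects temperature drift and axial strain, and improves the sensitivity by $\sqrt2$ under quasi-static magnetic noise. This double-quantum method has since been combined with multipulse control [3], spin-bath driving [4] and phase cycling [5]. Sequences that remove the NV–NV interaction while keeping part of the Zeeman shift are also known [6–8].

All of these methods leave each center to precess on its own. A single center cannot tell a static signal from its static local field, so the remaining magnetic linewidth $\Gamma$ caps the response. Indeed, a recent decoupling experiment lengthened the apparent dephasing time thirtyfold with little change in DC sensitivity [9]. Interactions have been used to amplify NV signals, with a practical gain for AC fields, where an echo removes the inhomogeneity [10].

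In this Letter, we remove this cap for static fields while keeping the immunity of Ref. [2]. We use only global microwave pulses and the native dipolar coupling. Our bound on the signal holds for the full quantum dynamics of randomly placed centers. The slope that it reaches is optimal up to a constant among all protocols, including those that amplify.

The underlying effect is exchange narrowing [11]. The related protection by a many-body gap [12] has been proposed for NV ensembles [13], and observed in atoms [14] and cavity-coupled solids [15]. Two obstacles arise here. First, the gap of a dipolar ensemble closes as the ensemble grows. Second, dilute spin baths give Lorentzian lines [1]. The mean of independent Lorentzian detunings is as broad as a single one, so even perfect locking does not narrow the line (compare Ref. [16]). We replace the gap argument by an energy inequality, and we remove the tails by parking. Spectral hole burning has previously been combined with cavity protection [17], and shelving in the third NV level has been used to remove strongly coupled centers [18].

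We consider centers of one orientation, set $\hbar=1$, and write $Z=|1\rangle\langle1|-|{-1}\rangle\langle{-1}|$ and $Q=|0\rangle\langle0|$. In the rotating frame of two microwave tones, the secular Hamiltonian is

$$H=\sum_i(x_iZ_i-\delta_iQ_i)+\sum_{i<j}J_{ij}G_{ij},\qquad G=Z\otimes Z-\tfrac12\sum_{m=\pm1}\big(|0,m\rangle\langle m,0|+{\rm h.c.}\big).\tag{1}$$

Here $J_{ij}=J_0(1-3\cos^2\vartheta_{ij})/r_{ij}^3$, with $J_0=2\pi\times52$ MHz nm$^3$ and $\vartheta_{ij}$ measured from the NV axis. The $\delta_i$ are arbitrary thermal and strain shifts. The detuning $x_i=b+h_i$ contains the signal $b=\gamma(B_z-B_{\rm ref})$, where $\gamma$ is the gyromagnetic ratio and $2\gamma B_{\rm ref}$ is the difference of the tone frequencies.

The local fields $h_i$ are independent, constant during a shot, and redrawn between shots from a density $\rho$ of fixed shape and width $\Gamma$. We take $\rho$ to be even, continuously differentiable and non-increasing for $h>0$, with finite Fisher information $I=\int\rho'^2/\rho$. Gaussians qualify, as does the Lorentzian of half-width $\Gamma$, for which $I=1/(2\Gamma^2)$.

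The positions form a Poisson process with mean number $N$. By a *planar* ensemble we mean a square of areal density $n$ perpendicular to the NV axis, and we set $J=J_0n^{3/2}$. Averages include the positions, as is appropriate for an array of independent patches.

The scheme uses three dressed levels $|{\uparrow}\rangle$, $|{\downarrow}\rangle$, $|p\rangle$ and two pulse cycles, taken in the limit of rapid repetition. The cycles and all derivations are given in the Supplementary information. After optical pumping, every center is placed in the parking level $|p\rangle$. The first cycle cancels the effects of $J_{ij}$ and $\delta_i$, while a weak $\pi$ pulse of bandwidth $\Omega$ and duration $5\pi/(2\Omega)$ moves each center to $|{\uparrow}\rangle$ with probability

$$q(x)=\frac{\Omega^2}{\Omega^2+x^2}\sin^2\!\Big(\frac\pi2\sqrt{1+x^2/\Omega^2}\Big).\tag{2}$$

We call the transferred centers active. Their fraction is $f(b)=\int\rho(x-b)q(x)\,dx$, and we denote the mean and variance of their detunings by $\mu(b)$ and $W^2(b)$. Because $x^2q(x)\le\Omega^2$, we have $W^2\le\Omega^2/f$ however heavy the tails of $\rho$ are.

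A hard pulse then prepares the active centers in $(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2$. The second cycle runs for a time $\tau$. It freezes the parked centers and gives the active ones the Hamiltonian

$$H_2=c\sum_ix_is_i^z+\frac12\sum_{i<j}J_{ij}\Big(\frac14-\mathbf s_i\cdot\mathbf s_j\Big),\tag{3}$$

where $\mathbf s_i$ is the spin-½ operator of $\{\uparrow,\downarrow\}$. The factor $c$ can be set anywhere in $[0,1/\sqrt6]$ without changing the exchange, so the exchange can dominate even when $J<\Gamma$. A last pulse maps either eigenstate of $s^y$ to $|0\rangle$. Alternating these two readouts gives the signal $P(b)=N^{-1}\mathbb E\langle2\sum_is_i^y\rangle$, where $\mathbb E$ denotes the average.

Our main result is that, for a planar ensemble and $\theta=c\tau$,

$$\big|P(b)-f\sin(\mu\theta)\big|\le(W\theta)^2\left[\frac{20}{\sqrt f\,J\tau}+\frac1{2N}\right]\tag{4}$$

for all $b$, $N$, $J$ and $\tau$. Without exchange, the fringes would decay once $W\theta\sim1$. Equation (4) shows that they survive until $W\theta$ is of order $\min\{\sqrt{J\tau},\sqrt N\}$. At fixed $c$, with $\Omega=\Gamma$ and large $N$, the beat therefore lasts for a time of at least order $J/\Gamma^2$.

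For an ensemble filling any bounded three-dimensional region, such as an implanted layer, Eq. (4) holds with its first term replaced by one that vanishes as $\tau\to\infty$ at fixed $\theta$ and $N$. In every geometry, $P$ is independent of all $\delta_i$ and is odd in $b$. The signal thus vanishes at $B_z=B_{\rm ref}$, a field fixed by a synthesizer frequency and $\gamma$. In this sense the magnetometer is absolute.

For $\Omega=\Gamma$, Eq. (4) implies that the steepest slope $\mathcal S=\sup_b|dP/db|$ obeys

$$\mathcal S\ge C\min\Big\{\tau,\ \frac{\sqrt{J\tau}}{\Gamma},\ \frac{\sqrt N}{\Gamma}\Big\}\tag{5}$$

whenever the minimum is at least $1/\Gamma$. The constant $C>0$ depends only on the line shape.

In comparison, take any protocol of duration $t$ in which the centers evolve independently, because the interaction is either negligible or perfectly decoupled. This class contains the ideal versions of Refs. [2–9], with $\rho$ the line that remains after any bath driving. Its slope obeys

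$$\mathcal S_{\rm ind}\le2\min\{t,\rho(0)\},\tag{6}$$

which is at most $2/(\pi\Gamma)$ for a Lorentzian. Allowing arbitrary interactions and control gives

$$\mathcal S_{\rm any}\le\sqrt{(N+1)I}.\tag{7}$$

Once $\tau\ge\max\{N/J,\sqrt N/\Gamma\}$, our scheme exceeds Eq. (6) by a factor of order $\sqrt N$ and meets Eq. (7) up to a constant. The same is true in three dimensions for sufficiently long $\tau$.

The larger slope improves the sensitivity even after the longer sequence is accounted for. Let $\alpha$ be the number of photons collected per center per shot, $2R\le1$ the contrast, and $t_d$ the dead time. Suppose $\alpha R^2(N+1)\le1$. For the values $\alpha\approx0.01$ and $2R\approx0.25$ of Ref. [2], this allows about 6000 centers per patch. Every protocol using this readout then has sensitivity

$$\eta=\kappa\,\frac{\sqrt{t+t_d}}{\gamma R\sqrt{\alpha N}\,|dP/db|},\qquad\sqrt{1-R}\le\kappa\le\sqrt3,\tag{8}$$

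where $\kappa$ accounts for projection noise and bath noise. Put $T=t_d+1/\Gamma$ and $\tau=\max\{T,J/\Gamma^2\}$. For a planar ensemble with $JT\ge1$ and $N\ge J\tau$, we obtain

$$\frac{\eta_{\rm ind}}{\eta}\ge C'\sqrt{J\,(t_d+1/\Gamma)}\tag{9}$$

against every independent-center protocol, with $C'>0$ depending only on the line shape. With no dead time, the gain is of order $\sqrt{J/\Gamma}$. If instead $t_d\ge\max\{N/J,\sqrt N/\Gamma\}$, choosing $\tau=t_d$ gives $\eta$ of order $\Gamma\sqrt{t_d}/(\gamma R\sqrt\alpha\,N)$. By Eqs. (7) and (8), no protocol with this readout does better by more than a constant.

In summary, parking followed by exchange narrowing extends the protection of quantum-beats magnetometry from temperature and strain to dipolar dephasing and magnetic inhomogeneity. The gain over the double-quantum method is not bounded by a constant, although our guarantee requires longer coherence than dense samples now have.

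# Supplementary information

## Limitations of the approach

### Idealizations

We assume complete optical polarization and instantaneous, exact pulses. We neglect spin-lattice relaxation, transverse fields and strain, and changes of $h_i$ within a shot. The $^{14}$N nuclei are taken to be in $m_I=0$. Imperfect polarization is not covered, because the proof uses the absence of initial singlet population. The explicit rate in Eq. (4) needs couplings of one sign, and in three dimensions we prove convergence without a rate.

### Size of the constants

Even if $f$, $d\mu/db$ and $\Gamma/W$ all equaled one, Eq. (4) would certify a slope of only about $0.07\sqrt{J\tau}/\Gamma$. This passes the Lorentzian value of Eq. (6) at $J\tau\approx10^2$, and the losses from parking raise the threshold further. Measured products of coupling and coherence time are of order 10 [19]. We therefore do not claim a gain in existing samples. Nor do we claim that the intermediate $\sqrt{J\tau}$ dependence is optimal.

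## Pulse cycles

### Average Hamiltonian

Pulses on the two microwave transitions generate every global single-center unitary, up to a phase. During each free interval, the dressed levels can therefore occupy any orthonormal triple of physical states. We call such a triple a frame. By the Trotter formula, the evolution of a finite ensemble converges, as the cycle time goes to zero, to the evolution under the frame-averaged Hamiltonian. Dominated convergence gives the same for $P(b)$.

We repeat each frame with its three states multiplied by all combinations of cube roots of unity. This cancels every one- or two-body matrix element that changes a level population, since such changes are $\pm1$ or $\pm2$. The surviving one-body elements are $Z_{aa}$ and $Q_{aa}$. Writing

$$G=Z\otimes Z+Q\otimes Q-\tfrac12\,{\rm SWAP}\,(Q\otimes1+1\otimes Q)$$

and using that $Q$ has rank one, the surviving two-body elements are, for $a\ne a'$,

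$$\begin{aligned}
U_{aa}&=\langle aa|G|aa\rangle=Z_{aa}^2+Q_{aa}^2-Q_{aa},\\
U_{aa'}&=\langle aa'|G|aa'\rangle=Z_{aa}Z_{a'a'}+Q_{aa}Q_{a'a'},\\
F_{aa'}&=\langle a'a|G|aa'\rangle=|Z_{aa'}|^2+Q_{aa}Q_{a'a'}-\tfrac12(Q_{aa}+Q_{a'a'}).
\end{aligned}\tag{S1}$$

### First cycle

Only $\uparrow$ and $p$ are occupied. We use two frames.

| Time fraction | $\uparrow$ | $p$ | $U_{\uparrow\uparrow}=U_{pp}$ | $U_{\uparrow p}$ | $F_{\uparrow p}$ | $Z_{\uparrow\uparrow}-Z_{pp}$ |
|---|---|---|---|---|---|---|
| 1/5 | $\vert1\rangle$ | $\vert{-1}\rangle$ | 1 | −1 | 0 | 2 |
| 4/5 | $(\vert1\rangle+\vert0\rangle)/\sqrt2$ | $(\vert1\rangle-\vert0\rangle)/\sqrt2$ | 0 | 1/2 | 0 | 0 |

Each $U$ averages to $1/5$, so the interaction is a constant. In both frames $Q_{\uparrow\uparrow}=Q_{pp}$, so $\delta_i$ drops out. Adding one small rotation per cycle gives independent centers with Hamiltonian $(x_i\sigma^z+\Omega\sigma^x)/5$ on $\{\uparrow,p\}$. The Rabi formula at time $5\pi/(2\Omega)$ is Eq. (2).

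### Second cycle

Choose an orthonormal basis $|u\rangle,|w\rangle$ of the $m_s=\pm1$ subspace with $Z_{uu}=m=-Z_{ww}$, so that $|Z_{uw}|^2=1-m^2$. Define the frame $(m,\zeta)$ by

$$|{\uparrow}\rangle=\sqrt{\tfrac{1+\zeta}2}|u\rangle+\sqrt{\tfrac{1-\zeta}2}|0\rangle,\qquad|{\downarrow}\rangle=-\sqrt{\tfrac{1-\zeta}2}|u\rangle+\sqrt{\tfrac{1+\zeta}2}|0\rangle,\qquad|p\rangle=|w\rangle.$$

Spending equal times in $(m,\zeta)$ and $(-m,-\zeta)$ gives, by Eq. (S1), the averages

$$\begin{aligned}
&Z_{\uparrow\uparrow}=-Z_{\downarrow\downarrow}=m\zeta/2,\qquad Q_{\uparrow\uparrow}=Q_{\downarrow\downarrow}=\tfrac12,\qquad Z_{pp}=Q_{pp}=0,\\
&U_{\uparrow\uparrow}=U_{\downarrow\downarrow}=\tfrac14(1+m^2)(1+\zeta^2)-\tfrac12,\\
&U_{\uparrow\downarrow}=F_{\uparrow\downarrow}+\tfrac12=\tfrac14(1+m^2)(1-\zeta^2),\\
&U_{\uparrow p}=U_{\downarrow p}=-m^2/2,\qquad F_{\uparrow p}=F_{\downarrow p}=\tfrac14-\tfrac12m^2.
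\end{aligned}\tag{S2}$$

Take $m^2=1/2$ and $\zeta^2=1/3$. Then $F_{\uparrow p}=F_{\downarrow p}=0$, so the set of parked centers is conserved. For each such set, the parked centers and the $\delta_i$ contribute only a constant energy.

An active pair has $U_{\uparrow\uparrow}=U_{\downarrow\downarrow}=0$ and $U_{\uparrow\downarrow}=-F_{\uparrow\downarrow}=1/4$. This is half the singlet projector $\Pi_{ij}=\frac14-\mathbf s_i\cdot\mathbf s_j$, which gives Eq. (3) with $c=m\zeta=\pm1/\sqrt6$. Mixing the two signs gives any intermediate $c$.

The measured observables commute with each $|p\rangle\langle p|_i$, so the active set may be treated as a classical random set. By Poisson thinning, it is a Poisson process with mean number $fN$. Its detunings are independent of each other and of the positions, with density $\rho(x-b)q(x)/f$.

Finally, $\rho$ and $q$ are even, so reversing $b$ reverses all $x_i$ in distribution. A $\pi$ rotation about the $x$ axis undoes this reversal, preserves the initial state and reverses $s^y$. Hence $P(-b)=-P(b)$.

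## Dephasing of the active centers

### Energy inequality

Fix the positions and detunings of $M\ge2$ active centers, and let $\bar x$ be their mean detuning. Set

$$K_{ij}=J_{ij}/2,\qquad v_i=c(x_i-\bar x),\qquad\mathbf S=\sum_i\mathbf s_i,\qquad\mathbf V=\sum_iv_i\mathbf s_i,\qquad H_0=\sum_{i<j}K_{ij}\Pi_{ij}.$$

Then $H_2=H_0+V^z+c\bar xS^z$, and $S^z$ is conserved.

Define the Laplacian $(L\varphi)_i=\sum_jK_{ij}(\varphi_i-\varphi_j)$. In a planar ensemble all $K_{ij}>0$, so $L$ is invertible on vectors with zero sum. Let $L^+$ be its pseudoinverse and put $\varphi=L^+v$. Then

$$\mathbf V=\sum_{i<j}K_{ij}(\varphi_i-\varphi_j)(\mathbf s_i-\mathbf s_j),\qquad\mathcal E\equiv v\cdot L^+v=\sum_{i<j}K_{ij}(\varphi_i-\varphi_j)^2.\tag{S3}$$

For a unit vector $\mathbf e$, the operator $\mathbf e\cdot(\mathbf s_i-\mathbf s_j)$ exchanges the singlet with the triplet of zero projection along $\mathbf e$, and annihilates the other two triplets. Its expectation value in any state is thus at most $2\langle\Pi_{ij}\rangle^{1/2}$ in modulus. Choosing $\mathbf e$ along $\langle\mathbf V\rangle$ and applying the Cauchy–Schwarz inequality to Eq. (S3) gives

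$$|\langle\mathbf V\rangle|^2\le4\mathcal EE,\qquad E=\langle H_0\rangle.$$

The initial state is permutation symmetric and $\sum_iv_i=0$, so $\langle H_0+V^z\rangle=0$. This quantity is conserved, so $\langle V^z\rangle=-E$ at all times. With $V^+=V^x+iV^y$, it follows that

$$|\langle V^+\rangle|^2\le4\mathcal EE-E^2\le4\mathcal E^2.$$

Since $H_0$ commutes with $\mathbf S$, we have $d\langle S^+\rangle/dt=ic\bar x\langle S^+\rangle+i\langle V^+\rangle$. Integration yields

$$\big|2\langle S^+(\tau)\rangle-Me^{i\bar x\theta}\big|\le4\mathcal E\tau.\tag{S4}$$

This holds for each configuration and involves no spectral gap. For $M\le1$ it holds trivially with $\mathcal E=0$.

### Average over positions

Averaging over the detunings gives $\mathbb E\mathcal E=c^2W^2\,\mathbb E\,{\rm tr}L^+$. We bound the trace by the flow method for electrical networks, which has been applied to long-range networks on random point sets in Ref. [20].

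Bisect the square repeatedly, always halving a longest side. The cells are squares and 2:1 rectangles. For each cell whose halves contain $k_1,k_2\ge1$ active centers, put $k=k_1+k_2$. Define a vector $e$ equal to $k_2/\sqrt{k_1k_2k}$ on the first half, $-k_1/\sqrt{k_1k_2k}$ on the second, and zero elsewhere. These $M-1$ vectors form an orthonormal basis of the zero-sum subspace.

Let $\sum'$ run over pairs with $i$ in the first half and $j$ in the second. For any vector $y$,

$$(e\cdot y)^2=\frac{\big[\sum'(y_i-y_j)\big]^2}{k_1k_2k}\le\frac{\sum'K_{ij}^{-1}}{k_1k_2k}\;y\cdot Ly.$$

Taking $y=L^+e$ gives

$$e\cdot L^+e\le\frac{2}{J_0k}\,\frac{\sum'r_{ij}^3}{k_1k_2}.\tag{S5}$$

Given $k_1$ and $k_2$, the points are uniform in their halves. For halves of width $d$ and height $d'$, the separation is $(d(1+X),d'Y)$. Here $X$ and $Y$ are independent triangular variables on $[-1,1]$, with second and fourth moments $1/6$ and $1/15$. For a cell of unit area, $(\mathbb Er^2,\mathbb Er^4)$ equals $(11/24,\,211/720)$ for a square and $(2/3,\,227/360)$ for a rectangle. In a cell of area $A$, therefore,

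$$\mathbb Er^3\le(\mathbb Er^2\,\mathbb Er^4)^{1/2}\le0.65A^{3/2}.$$

Given $k\ge1$, both halves are occupied with probability $1-2^{1-k}$. For a cell of mean occupation $\lambda=fnA$, the remaining factor to be averaged is

$$g(\lambda)=\sum_{k\ge2}e^{-\lambda}\frac{\lambda^k}{k!}\,\frac{1-2^{1-k}}k\le\min\Big\{\frac{\lambda^2}8,\ \frac8{7\lambda}\Big\}.$$

The inequality holds because $(1-2^{1-k})/k$ is at most $k(k-1)/8$ and at most $8/[7(k+1)]$. The latter is immediate for $k\ge7$ and is checked directly for $2\le k\le6$.

Generation $l$ has $fN/\lambda_l$ cells, where $\lambda_l=2^{-l}fN$. Splitting at $\lambda=2$ and summing two geometric series gives

$$\sum_l\sqrt{\lambda_l}\,g(\lambda_l)\le\frac87\,\frac{2^{-1/2}}{1-2^{-1/2}}+\frac18\,\frac{2^{5/2}}{1-2^{-5/2}}<3.62.$$

Since $0.65\times3.62<2.4$, summing Eq. (S5) over all cells yields

$$\mathbb E\,{\rm tr}L^+\le\frac2{J_0}\,\frac{2.4\,fN}{(fn)^{3/2}}=\frac{4.8\,N}{\sqrt f\,J}.\tag{S6}$$

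### Average over detunings

Given $M\ge1$, the variable $\bar x$ has mean $\mu$ and variance $W^2/M$. Using $|e^{iy}-1-iy|\le y^2/2$ and $\mathbb EM=fN$, we find

$$\big|\mathbb E[Me^{i\bar x\theta}]-fNe^{i\mu\theta}\big|\le W^2\theta^2/2.\tag{S7}$$

Now average Eq. (S4), insert Eqs. (S6) and (S7), and use $c^2\tau=\theta^2/\tau$. Dividing by $N$ and taking the imaginary part proves Eq. (4), since $4\times4.8<20$.

### Three-dimensional ensembles

The couplings now have both signs. A principal minor of $L$ of order $M-1$ is a real-analytic function on the connected space of $M$ distinct points in $\mathbb R^3$. It is positive for planar configurations, so its zero set has measure zero. Thus $L\varphi=v$ is almost surely solvable, and the expression for $\mathbf V$ in Eq. (S3) remains valid.

Let $\chi$ be the initial state and put $\xi=2\sum_i\varphi_is_i^z\chi$. By the symmetry of $\chi$,

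$$\Pi_{ij}\xi=(\varphi_i-\varphi_j)(s_i^z-s_j^z)\chi.$$

Hence $H_0\xi=V^z\chi$ and $(H_0+V^z)(\chi-\xi)=-V^z\xi$. It follows that

$$\|e^{-i(H_0+V^z)\tau}\chi-\chi\|\le(2+\tau\|V^z\|)\,\|\xi\|.$$

At fixed $\theta$, the quantity $\tau\|V^z\|$ is constant while $\|\xi\|\propto1/\tau$. The left side of Eq. (S4) therefore tends to zero. It is bounded by $2M$, so its average also tends to zero. Equation (S7) is unchanged, which proves the three-dimensional statement.

## Signal slope

### Lower bound

Set $\Omega=\Gamma$. The functions $f$ and $\mu$ are continuously differentiable, $\mu(0)=0$, and

$$\mu'(0)=-\frac1{f(0)}\int x\rho'(x)q(x)\,dx>0.$$

There are thus positive constants $\beta,f_0,\mu_0$, depending only on the line shape, such that $f\ge f_0$ and $\mu_0b\le\mu\le2\mu_0b$ for $0\le b\le\beta\Gamma$.

Let $\Lambda=\min\{\Gamma\tau,\sqrt{J\tau},\sqrt N\}\ge1$. Choose $\theta=a\Lambda/\Gamma$ and $b_0=\beta\Gamma/\Lambda$, where $0<a\le\min\{1/\sqrt6,\pi/(4\beta\mu_0)\}$. Then $c\le1/\sqrt6$ and $\mu(b_0)\theta\le\pi/2$. Equation (4) and $W^2\le\Gamma^2/f_0$ give

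$$P(b_0)\ge\frac2\pi f_0\mu_0\beta a-\frac{a^2}{f_0}\Big(\frac{20}{\sqrt{f_0}}+\frac12\Big).$$

Fix $a$ small enough that the right side is positive, and call its value $C\beta$. Since $P(0)=0$, the mean value theorem gives a working point in $(0,b_0)$ with slope at least $C\Lambda/\Gamma$. This is Eq. (5).

The same argument with $\Lambda=\sqrt N$ applies in three dimensions at large $\tau$. Only two values of $P$ are used, so the bound also holds, with a slightly smaller $C$, for a sufficiently short nonzero cycle time.

### Upper bounds

For a general protocol, define $P=N^{-1}\mathbb E\sum_i\langle2Q_i-1\rangle$ at readout. Our signal is half the difference of two such quantities. The bounds below hold equally for half-differences and for phase-cycled averages.

For independent centers, $P(b)=\int\rho(x-b)Y(x)\,dx$ with $|Y|\le1$. Hence $|P'|\le\int|\rho'|=2\rho(0)$. Also, $\|Z\|=1$ implies that the derivative of the single-center propagator with respect to $x$ has norm at most $t$, so $|Y'|\le2t$. This proves Eq. (6).

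For an arbitrary protocol on $\mathcal N$ centers at fixed positions, the summed output is a function $Y(x_1,\dots,x_{\mathcal N})$ with $|Y|\le\mathcal N$. The derivative of its average is $-\mathbb E[Y\sum_i\rho'(h_i)/\rho(h_i)]$. By the Cauchy–Schwarz inequality, as in the Cramér–Rao bound, this is at most $\mathcal N\sqrt{\mathcal NI}$ in modulus. For Poisson $\mathcal N$, we have $\mathbb E\mathcal N^{3/2}\le N\sqrt{N+1}$. This proves Eq. (7).

## Photon-shot-noise limited sensitivity

Given that $n_0$ of the $\mathcal N$ centers are in $|0\rangle$, we take the photon count to be Poisson distributed with mean $\alpha[(1-R)\mathcal N+2Rn_0]$. The mean count then has slope $\alpha RN\,dP/db$.

Since $0\le n_0\le\mathcal N$, the shot-to-shot variance of $n_0$ is at most $\mathcal N^2/4$, whatever the correlations between centers. After averaging over positions, the count variance lies between $\alpha(1-R)N$ and

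$$\alpha(1+R)N+\alpha^2R^2N(N+1)\le3\alpha N.$$

Dividing the standard deviation by the slope with respect to $B_z$, and multiplying by $\sqrt{t+t_d}$, gives Eq. (8). Alternating two readouts halves the variance and doubles the time, which leaves the result unchanged.

For independent centers, Eq. (6) gives

$$\frac{\sqrt{t+t_d}}{\mathcal S_{\rm ind}}\ge\frac{\sqrt{\rho(0)+t_d}}{2\rho(0)},$$

which is at least a shape-dependent constant times $\Gamma\sqrt T$.

For our scheme, the conditions of Eq. (9) give $\Lambda=\sqrt{J\tau}\ge1$. A full shot, including parking, lasts $5\pi/(2\Gamma)+\tau+t_d\le10\tau$. Therefore

$$\frac{\sqrt{t+t_d}}{\mathcal S}\le\frac{\sqrt{10}\,\Gamma}{C\sqrt J}.$$

The ratio of these two bounds, together with $R\le1/2$, proves Eq. (9).
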